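\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\maps}{\colon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\susp}{\Sigma^\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Symmetric Homology of Polynomial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
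\maketitle

\begin{abstract}
\noindent Symmetric homology is the relative of cyclic homology in which the factors of a tensor product may be permuted arbitrarily. Ault and Fiedorowicz conjectured that the symmetric homology of a polynomial algebra is the homology of a product of free $E_\infty$ spaces on spheres. Berest and Ramadoss proved this over fields of characteristic zero. We prove it over every commutative ring, compatibly with products and Dyer--Lashof operations, and we extend it to algebras in which only some pairs of variables commute. More precisely, each graph gives a symmetric monoidal category of lists of monomials, and we show that the suspension spectrum of its nerve is a free $E_\infty$ ring with one generator for each clique. The generators come from tori.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In this paper we compute the symmetric homology of polynomial algebras over an arbitrary commutative ring $k$. Symmetric homology comes from the work of Fiedorowicz and Loday on crossed simplicial groups \cite{Fiedorowicz,FL}. Like cyclic homology, it is built from the tensor powers of a $k$-algebra $A$. The difference is that we may now shuffle the tensor factors in any way before multiplying them. The resulting groups $\HS_*(A)$ carry a graded-commutative product and Dyer--Lashof operations \cite{Ault2}. They are hard to calculate, in part because they tend to contain the homology of all the symmetric groups.

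What do they look like for the most familiar algebras? Ault and Fiedorowicz answered this for group algebras and free algebras \cite{Ault,AF}. For polynomial algebras they conjectured that
\begin{equation}
\label{eq:conjecture}
\HS_*(k[x_1,\dots,x_n]) \;\cong\;
H_*\Big( (C_\infty S^0)^n \times \prod_{i=2}^n \big(\Omega^\infty \Sigma^\infty S^{i-1}\big)^{\binom{n}{i}} ;\, k \Big).
\end{equation}
Here $C_\infty Y$ is the free $E_\infty$ space on a pointed space $Y$, so $C_\infty S^0 \simeq \coprod_r BS_r$, while $C_\infty S^j \simeq \Omega^\infty\Sigma^\infty S^j$ for $j \ge 1$. Berest and Ramadoss \cite{BR} proved Eq.\ \ref{eq:conjecture} when $k$ is a field of characteristic zero, by identifying symmetric homology with one-dimensional representation homology. In that case the symmetric groups have no higher homology, and the right side is a finitely generated algebra. Over $\Z$ it has torsion at every prime. To our knowledge the conjecture has remained open over $\Z$ and in positive characteristic.

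We prove it for all $k$. It costs nothing to let only some of the variables commute. Given a finite simple graph $\Gamma$, let $M_\Gamma$ be the monoid with a generator $x_i$ for each vertex and a relation $x_ix_j = x_jx_i$ for each edge. A \define{clique} is a nonempty set of pairwise adjacent vertices. Our main result, Thm.\ \ref{thm:main}, implies that
\[
\HS_*(k[M_\Gamma]) \;\cong\; H_*\Big( \prod_{\text{cliques } K} C_\infty S^{|K|-1} ;\, k \Big).
\]
The complete graph on $n$ vertices gives Eq.\ \ref{eq:conjecture}, and a graph with no edges gives the known answer for free algebras.

The proof takes place in a category whose objects are lists of monomials. A morphism gathers the entries of a list into groups and multiplies each group in some order. The nerve $X$ of this category has homology $\HS_*(k[M_\Gamma])$. We show three things:
\begin{enumerate}
\item Filtering $X$ by the length of a list, the $r$th layer is the $r$th extended power of the first layer $W$.
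\item The space $W$ is equivalent to a wedge of spheres, one of dimension $|K|-1$ for each clique $K$.
\item The sphere for $K$ is the image of the top cell of a torus that maps into $X$.
\end{enumerate}
The top cell of a torus splits off after suspension. So all of $W$ lifts stably to $X$, and concatenation of lists then splits the whole filtration. Passing to spectra is necessary here: as soon as $\Gamma$ has an edge, $X$ is not homotopy equivalent to the product above.

Several ingredients have been used before. The filtration by length goes back to Ault and Fiedorowicz \cite{Ault,AF}. Reading off generators from posets of factorizations is a central idea in the work of Galatius, Kupers and Randal-Williams on cellular $E_k$-algebras \cite{GKRW}. The component of $X$ containing a product of distinct commuting variables is a permutohedron with its parallel faces identified, a space studied by Bartholdi, Enriquez, Etingof and Rains \cite{BEER}.

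In Section \ref{sec:lists} we build the category of lists using the Grothendieck construction. In Section \ref{sec:filtration} we study its filtration and give a criterion for it to split. In Section \ref{sec:cliques} we compute $W$ for the monoids $M_\Gamma$, and in Section \ref{sec:tori} we construct the tori. In Section \ref{sec:polynomial} we prove the main theorem and give examples. There we also confirm a conjecture of Ault on the first symmetric homology of truncated polynomial algebras.

\section{Categories of lists}
\label{sec:lists}

We write $\mathbf{r} = \{1,\dots,r\}$, and $|\C|$ for the geometric realization of the nerve of a category $\C$. If $Y'$ is a subcomplex of $Y$, then $Y/Y'$ is a pointed space, with the convention $Y/\emptyset = Y_+$.

\begin{defn}
Let $\Delta S_+$ be the category for which:
\begin{itemize}
\item objects are the sets $\mathbf{r}$ with $r \ge 0$,
\item a morphism is a function together with a linear order on each of its fibers,
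\item a fiber of $g \circ f$ is ordered first by the values of $f$, using the order on the fiber of $g$, and then by the orders on the fibers of $f$.
\end{itemize}
Let $\Delta S$ be the full subcategory on the nonempty sets.
\end{defn}

Disjoint union makes $\Delta S_+$ a strict symmetric monoidal category. A $k$-algebra $A$ gives a functor $A^{\otimes \bullet}$ sending $\mathbf{r}$ to $A^{\otimes r}$. A morphism acts by multiplying the factors in each fiber in the specified order, with an empty fiber giving $1$. The \define{symmetric homology} of $A$ is
\[ \HS_*(A) = \mathrm{Tor}_*^{\Delta S}(k, A^{\otimes \bullet}). \]
When $A$ is free as a $k$-module, this is the homology of the usual complex with $p$-chains
\begin{equation}
\label{eq:chains}
\bigoplus_{\mathbf{r}_0 \to \cdots \to \mathbf{r}_p} A^{\otimes r_0},
\end{equation}
summed over chains of morphisms in $\Delta S$ \cite{Ault}.

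In the same way, a monoid $M$ gives a functor $M^\bullet \maps \Delta S_+ \to \Set$ with $\mathbf{r} \mapsto M^r$. Its Grothendieck construction $\Int M^\bullet$ has lists $(m_1,\dots,m_r)$ as objects. A morphism from $b$ to $c$ is a morphism of $\Delta S_+$ that carries $b$ to $c$. Concatenation makes $M^\bullet$ lax symmetric monoidal, and the Grothendieck construction of a lax symmetric monoidal functor on a strict symmetric monoidal category is again strict symmetric monoidal \cite[Sec.\ 6]{BFMP}. So $\Int M^\bullet$ is strict symmetric monoidal under concatenation of lists.

\begin{defn}
A \define{weighted monoid} is a monoid $M$ with a homomorphism $M \to (\N,+)$, the \define{weight}, such that only the identity has weight zero. For such a monoid, let
\[ \F \subseteq \Int M^\bullet \]
be the full subcategory of lists with no entry equal to $1$, and let $X = X(M) = |\F|$.
\end{defn}

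The category $\F$ is closed under concatenation. Its morphisms are surjective, since an empty fiber would produce an entry equal to $1$. They also preserve the total weight of a list, so $X$ is a disjoint union of spaces $X_d$, one for each weight $d$.

\begin{prop}
\label{prop:model}
For any weighted monoid $M$ and commutative ring $k$,
\[ \HS_*(k[M]) \cong H_*(X;k). \]
\end{prop}

\begin{proof}
For $A = k[M]$, the complex in Eq.\ \ref{eq:chains} is the chain complex of the nerve of the category of nonempty lists. Adding the empty list changes only the part of weight zero, which goes from $\Delta S$ to $\Delta S_+$. Both have contractible nerves. Indeed, $\Delta S_+$ has an initial object, and on $\Delta S$ the functor $\mathbf{r} \mapsto \mathbf{r} + \mathbf{1}$ receives natural transformations from the identity and from a constant functor.

Now consider a morphism $b \to c$ with $b \in \F$. Every entry of $b$ has positive weight, so the fiber over any entry of $c$ equal to $1$ is empty. Thus the morphism factors uniquely through the list obtained from $c$ by deleting its $1$'s. This deletion is therefore right adjoint to the inclusion $\F \to \Int M^\bullet$, and the inclusion is a homotopy equivalence on nerves.
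\end{proof}

\begin{ex}[\textbf{One variable}]
\label{ex:one_variable}
Take $M = (\N,+)$, so that $k[M] = k[t]$. The part $\F_d$ of weight $d$ consists of lists of positive integers with sum $d$. Think of an entry $a$ as a block of $a$ dots. Any morphism rearranges the blocks and thus permutes the $d$ dots. This defines a functor
\[ \pi \maps \F_d \to S_d. \]
Let $\iota \maps S_d \to \F_d$ be the inclusion of the automorphisms of $(1,\dots,1)$. Then $\pi\iota$ is the identity, and the order-preserving morphisms $(1,\dots,1) \to b$ form a natural transformation from $\iota\pi$ to the identity. So $\pi$ gives a homotopy equivalence $X_d \simeq BS_d$. This recovers the known case $n = 1$ of Eq.\ \ref{eq:conjecture}.
\end{ex}

The nerve of a strict symmetric monoidal category is an $E_\infty$ space \cite{May}. For $X$, the structure maps are the maps
\[ \mu_r \maps ES_r \times_{S_r} X^{\times r} \to X \]
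given by concatenating $r$ lists. These induce the product and Dyer--Lashof operations on symmetric homology, and they make the suspension spectrum $\susp_+ X$ an $E_\infty$ ring.

We need three standard facts about the \define{extended powers} $D_r Z = (Z^{\wedge r})_{hS_r}$ of a spectrum $Z$, for which see \cite[Chs.\ VI--VII]{LMS}:
\begin{itemize}
\item The functor $D_r$ preserves equivalences. For a pointed CW complex $Y$ there is a natural equivalence $D_r \susp Y \simeq \susp D_r Y$, where $D_r Y = (ES_r)_+ \wedge_{S_r} Y^{\wedge r}$.
\item The free $E_\infty$ ring on $Z$ is $\Sym\, Z = \bigvee_{r \ge 0} D_r Z$, and $\Sym$ sends finite wedges to smash products.
\item For each $j \ge 0$ there is an equivalence of $E_\infty$ rings
\begin{equation}
\label{eq:snaith}
\susp_+ C_\infty S^j \simeq \Sym(\susp S^j).
\end{equation}
This is the multiplicative form of the Snaith splitting.
\end{itemize}

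\section{The length filtration}
\label{sec:filtration}

Fix a weighted monoid $M$. Morphisms in $\F$ never make a list longer, which suggests the following:

\begin{defn}
Let $\F^r \subseteq \F$ be the full subcategory of lists of length at least $r$, and let $X^r = |\F^r|$. The space of \define{indecomposables} is
\[ W = X^1/X^2 . \]
We write $q \maps X^1_+ \to W$ for the quotient map.
\end{defn}

For $m \ne 1$, let $P(m)$ be the poset of \define{factorizations} $m = m_1 \cdots m_p$ with all $m_i \ne 1$. Here one factorization is below another if the second is obtained from the first by multiplying runs of consecutive factors. The top element is the factorization with $p = 1$. We write $\partial P(m)$ for the rest of the poset.

These posets describe the slice categories of $\F$. A morphism $b \to (m_1, \dots, m_r)$ presents each $m_i$ as an ordered product of entries of $b$. A morphism in the slice category multiplies runs of consecutive factors in these products. It is determined by its source and target, since the weights of the factors determine where the runs end. We thus have an equivalence of categories
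\begin{equation}
\label{eq:slice}
\F/(m_1,\dots,m_r) \simeq P(m_1) \times \cdots \times P(m_r),
\end{equation}
under which the lists of length $r$ correspond to the top element.

\begin{prop}
\label{prop:first_layer}
There is a homeomorphism $W \cong \bigvee_{m \ne 1} W(m)$, where
\[ W(m) = |\F/(m)| \,\big/\, |\F^2/(m)| \;\simeq\; |P(m)|/|\partial P(m)| . \]
\end{prop}

\begin{proof}
A simplex of $X^1$ lies outside $X^2$ exactly when its last object is a list $(m)$ of length one. The only endomorphism of $(m)$ is the identity. So such simplices correspond bijectively to the simplices of the nerve of $\F/(m)$ that lie outside $\F^2/(m)$. This gives the homeomorphism, and Eq.\ \ref{eq:slice} gives the equivalence.
\end{proof}

To handle the higher layers we use a relative version of a familiar argument of Quillen \cite{Quillen}. Call a full subcategory $\C' \subseteq \C$ a \define{sieve} if every object with a morphism into $\C'$ belongs to $\C'$. Write $\C''$ for the full subcategory on the remaining objects, and $\C'/c$ for the full subcategory of $\C/c$ on the morphisms with source in $\C'$.

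\begin{lem}
\label{lem:sieve}
Let $G \maps \D \to \C$ be a functor between small categories, let $\C' \subseteq \C$ be a sieve, and let $\D' = G^{-1}(\C')$. Suppose that:
\begin{enumerate}
\item $G$ restricts to an isomorphism $\D'' \to \C''$,
\item $G$ induces an equivalence $\D/d \to \C/Gd$ for each $d \in \D''$.
\end{enumerate}
Then $|\D|/|\D'| \to |\C|/|\C'|$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Consider the bisimplicial set whose $(p,p')$-simplices are chains
\[ b_0 \to \cdots \to b_{p'} \to c_0 \to \cdots \to c_p \]
in $\C$, and the subobject of chains with $b_{p'} \in \C'$. Forgetting the $c_i$ maps these to the nerves of $\C$ and $\C'$. Both maps are weak equivalences, because the fiber over a chain of $b$'s is the nerve of $b_{p'}/\C$, which has an initial object. So the quotient bisimplicial set is naturally equivalent to $|\C|/|\C'|$.

If $b_{p'} \notin \C'$ then every $c_i$ lies in $\C''$. Thus for fixed $p$ the quotient is
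\[ \bigvee_{c_0 \to \cdots \to c_p \text{ in } \C''} |\C/c_0| \,\big/\, |\C'/c_0| . \]
The same description holds for $\D$. By item 1, $G$ gives a bijection between the wedge summands. The equivalence in item 2 restricts to an equivalence $\D'/d \to \C'/Gd$, so $G$ is a homotopy equivalence on each summand. A map of bisimplicial sets that is a weak equivalence for each $p$ is a weak equivalence.
\end{proof}

Concatenating $r$ nonempty lists gives a list of length at least $r$, and the length exceeds $r$ exactly when one of them has length at least two. So $\mu_r$ induces a map
\[ \overline{\mu}_r \maps D_r W \to X^r/X^{r+1} . \]

\begin{prop}
\label{prop:layers}
For each $r \ge 0$, the map $\overline{\mu}_r$ is a homotopy equivalence.
\end{prop}

\begin{proof}
For $r = 0$ both sides are $S^0$. For $r \ge 1$, let $\D$ be the category for which:
\begin{itemize}
\item an object is an $r$-tuple $(b_1,\dots,b_r)$ of objects of $\F^1$,
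\item a morphism to $(b'_1,\dots,b'_r)$ is a permutation $\sigma \in S_r$ together with morphisms $b_i \to b'_{\sigma(i)}$.
\end{itemize}
Then $|\D| = ES_r \times_{S_r} (X^1)^{\times r}$, and $\mu_r$ is the realization of the concatenation functor $G \maps \D \to \F^r$. The subcategory $\F^{r+1}$ is a sieve in $\F^r$. Its preimage $\D'$ consists of the tuples with some $b_i \in \F^2$. A simplex of $|\D|$ lies in $|\D'|$ exactly when some component of its last object is in $\F^2$, which says that one of its $r$ component chains lies entirely in $\F^2$. Hence $|\D|/|\D'| = D_r W$.

It remains to check the hypotheses of Lemma \ref{lem:sieve}. The groupoid $\D''$ consists of $r$-tuples of lists of length one, with permutations as morphisms. So $G$ identifies it with the groupoid of lists of length $r$. Next take $d = ((m_1),\dots,(m_r))$. Every object of $\D/d$ is isomorphic to one with $\sigma = 1$, so
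\[ \D/d \;\simeq\; \prod_{i=1}^r \F/(m_i) \;\simeq\; \prod_{i=1}^r P(m_i). \]
On the other hand $\F^r/Gd = \F/Gd$ is equivalent to the same poset by Eq.\ \ref{eq:slice}. Both equivalences read off a factorization of each $m_i$, and $G$ preserves these factorizations. So $\D/d \to \F^r/Gd$ is an equivalence.
\end{proof}

Thus the layers of $X$ are those of a free $E_\infty$ ring. For $\susp_+ X$ itself to be free, we only need to lift the first layer:

\begin{thm}
\label{thm:criterion}
Let $Z = \bigvee_{d \ge 1} Z_d$ be a spectrum, and let $s \maps Z \to \susp_+ X^1$ be a wedge of maps $Z_d \to \susp_+ X_d$. If $q \circ s \maps Z \to \susp W$ is an equivalence, then the map of $E_\infty$ rings
\[ \Phi \maps \Sym\, Z \to \susp_+ X \]
extending $s$ is an equivalence.
\end{thm}

\begin{proof}
On the summand $D_r Z$, the map $\Phi$ is the composite
\[
D_r Z \xrightarrow{\;D_r s\;} \susp_+\big(ES_r \times_{S_r} (X^1)^{\times r}\big) \xrightarrow{\;\mu_r\;} \susp_+ X^r
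\]
followed by the inclusion into $\susp_+ X$. So for each $j$ we obtain a map
\[ \Phi_j \maps \bigvee_{r \ge j} D_r Z \to \susp_+ X^j, \]
and these maps are compatible as $j$ varies. The map on cofibers induced by $\Phi_{j+1}$ and $\Phi_j$ is
\[ \overline{\mu}_j \circ D_j(q \circ s) \maps D_j Z \to \susp (X^j/X^{j+1}), \]
which is an equivalence by our hypothesis and Prop.\ \ref{prop:layers}.

All these spectra are wedges over weights, and all the maps preserve weight. In weight $d$, both the source and the target of $\Phi_j$ vanish for $j > d$. By descending induction on $j$, every $\Phi_j$ is an equivalence in weight $d$. Hence $\Phi = \Phi_0$ is an equivalence.
\end{proof}

Such a lift need not exist:

\begin{ex}[\textbf{Positive braids}]
Let $M = \langle a,b \mid aba = bab \rangle$, weighted by word length. The monoid $\pi_0 X$ is the largest commutative quotient of $M$, so
\[ H_0(X;\Q) = \Q[a,b]/(a^2b - ab^2). \]
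If Thm.\ \ref{thm:criterion} applied, this would be a polynomial ring. But it has zero divisors.
\end{ex}

\section{Indecomposables from cliques}
\label{sec:cliques}

From now on $\Gamma$ is a finite simple graph and $M = M_\Gamma$, weighted by word length. For any clique $B$ we write $x_B = \prod_{i \in B} x_i$. The order of the factors does not matter.

Elements of $M_\Gamma$ have a well-known description using posets \cite{CF,Viennot}. Given a word $x_{i_1} \cdots x_{i_d}$, put position $a$ below position $b$ whenever $a < b$ and the vertices $i_a, i_b$ are equal or nonadjacent, and take the transitive closure. Up to isomorphism of labelled posets, the result depends only on the element $m \in M_\Gamma$ that the word represents. It is called the \define{heap} $H$ of $m$. The monoid $M_\Gamma$ is cancellative, and the poset of left divisors of $m$ is isomorphic to the poset of downward closed subsets of $H$. Note that $H$ is a nonempty antichain exactly when $m = x_K$ for a clique $K$.

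\begin{prop}
\label{prop:cliques}
If $m = x_K$ for a clique $K$, then $W(m) \simeq S^{|K|-1}$. For every other $m \ne 1$, the space $W(m)$ is contractible.
\end{prop}

\begin{proof}
Let $J$ be the poset of nonempty proper downward closed subsets of the heap $H$ of $m$. By cancellation, a factorization is determined by its partial products. So $\partial P(m)$ is the poset of nonempty chains in $J$, ordered by reverse inclusion, and $|\partial P(m)|$ is the barycentric subdivision of $|J|$. Since $|P(m)|$ is the cone on this space, Prop.\ \ref{prop:first_layer} reduces the problem to finding the homotopy type of $|J|$.

If $m = x_K$, then $J$ is the poset of nonempty proper subsets of $K$. So $|J|$ is a sphere of dimension $|K|-2$, empty if $|K| = 1$, and $W(m) \simeq S^{|K|-1}$.

Otherwise the set $H_0$ of minimal elements of $H$ is a proper subset of $H$, so $H_0 \in J$. Every $I \in J$ meets $H_0$, and the inclusions
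\[ I \;\supseteq\; I \cap H_0 \;\subseteq\; H_0 \]
give a homotopy from the identity of $|J|$ to a constant map. So $W(m)$ is contractible.
\end{proof}

\section{Generators from tori}
\label{sec:tori}

Next we lift these spheres to $X$. Fix a clique $K$, and choose a linear order on it. Imagine placing the variables $x_i$, for $i \in K$, on a circle. Variables at the same point are multiplied together, which gives a list of monomials. When several points collide, the order in which they sat along the circle just before the collision gives a morphism of lists. Configurations up to rotation form a torus of dimension $|K|-1$, so we expect a map from this torus to $X$.

To make this precise, let
\[ V = \R^K/\R(1,\dots,1), \qquad \Lambda = \Z^K/\Z(1,\dots,1), \qquad T = V/\Lambda. \]
The hyperplanes $u_i - u_j = a$, for $i \ne j$ and $a \in \Z$, cut $V$ into relatively open simplices, which we call \define{faces}. This is the usual triangulation by alcoves of type $A$, and its set of vertices is $\Lambda$. Let $\A$ be the poset of faces, where $F \le F'$ means that $F'$ lies in the closure of $F$. Barycentric subdivision gives a $\Lambda$-equivariant homeomorphism $|\A| \cong V$.

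Each face $F$ determines a partition of $K$, in which $i$ and $j$ lie in the same block when $u_i - u_j \in \Z$ for $u \in F$. We define $\phi \maps \A \to \F^1$ as follows:
\begin{itemize}
\item The list $\phi(F)$ has one entry $x_B$ for each block $B$ of $F$, arranged by the least elements of the blocks.
\item If $F \le F'$, each block of $F$ lies in a block of $F'$, and this gives the underlying function of $\phi(F \le F')$. To order its fibers, pick $u \in F$ and $u' \in F'$. Given distinct blocks $B_1 \ni i$ and $B_2 \ni j$ of $F$ inside the same block of $F'$, put $B_1$ before $B_2$ when
\[ u_i - u_j < u'_i - u'_j . \]
\end{itemize}

\begin{lem}
\label{lem:functor}
These rules define a functor $\phi \maps \A \to \F^1$ that is invariant under translation by $\Lambda$.
\end{lem}

\begin{proof}
Within a block of $F'$, we are ordering the blocks of $F$ by the numbers $u_i - u'_i$. These are constant on each block of $F$ and differ on different blocks, so we get a linear order. The comparison between $i$ and $j$ records on which side of a hyperplane containing $F'$ the face $F$ lies, so it does not depend on $u$ or $u'$. Since $K$ is a clique, multiplying the entries of a fiber in this order gives the correct entry of $\phi(F')$. Thus $\phi(F \le F')$ is a morphism in $\F$.

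Now suppose $F \le F' \le F''$, with points $u, u', u''$ in these faces. Take $i,j$ in the same block of $F''$ and in different blocks of $F$, and let $a = u''_i - u''_j \in \Z$. The morphism $\phi(F \le F'')$ compares them by the sign of $u_i - u_j - a$. There are two cases:
\begin{enumerate}
\item If $i,j$ lie in the same block of $F'$, then $u'_i - u'_j = a$. The composite of the other two morphisms compares them using $\phi(F \le F')$, and hence by the same sign.
\item If they lie in different blocks of $F'$, the composite compares them by the sign of the nonzero number $u'_i - u'_j - a$. This is again the same sign, since $u'$ lies in the closure of $F$.
\end{enumerate}
So $\phi$ preserves composition, and it clearly preserves identities. Translating by an element of $\Lambda$ changes neither the blocks nor the differences $u - u'$, so $\phi$ is invariant.
\end{proof}

The map $|\phi|$ therefore descends to a map $\tau_K \maps T \to X^1$, whose image lies in the component of the list $(x_K)$.

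\begin{prop}
\label{prop:torus}
There is a map of spectra $s_K \maps \susp S^{|K|-1} \to \susp_+ X^1$, factoring through the component of $(x_K)$, such that $q \circ s_K$ is an equivalence onto $\susp W(x_K)$.
\end{prop}

\begin{proof}
A face has just one block exactly when it is a vertex. So $\A' = \phi^{-1}(\F^2)$ is the poset of faces that are not vertices. The complement of $|\A'|$ in $V$ is the disjoint union of the open stars of the points of $\Lambda$ in the barycentric subdivision, and $\Lambda$ permutes these stars freely and transitively. The closed star of $0$ is the ball $|\A/0|$, with boundary $|\A'/0|$. Thus $q \circ \tau_K$ factors as
\[
T_+ \longrightarrow |\A/0| \,\big/\, |\A'/0| \longrightarrow W(x_K),
\]
where the first map collapses the complement of an open ball in $T$. This first map has degree $\pm 1$.

The faces whose closures contain $0$ correspond to the ordered partitions of $K$, by ordering the coordinates of a point near $0$. Under this correspondence, passing to a face in the closure merges consecutive blocks. Ordered partitions of $K$ are also the factorizations of $x_K$, and by its definition $\phi$ sends each such face to the corresponding factorization. So the functor $\A/0 \to \F/(x_K)$ is an equivalence, restricting to an equivalence $\A'/0 \to \F^2/(x_K)$. The second map above is therefore a homotopy equivalence.

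Finally, $T$ is a product of $|K|-1$ circles, so
\[ \susp_+ T \simeq (\susp S^0 \vee \susp S^1)^{\wedge (|K|-1)} . \]
The inclusion of the top summand is a map $\susp S^{|K|-1} \to \susp_+ T$ representing a fundamental class of $T$. Let $s_K$ be its composite with $\tau_K$. Then $q \circ s_K$ is a map of degree $\pm 1$ between spheres of the same dimension.
\end{proof}

\begin{ex}[\textbf{Three commuting variables}]
When $|K| = 3$, the torus $T$ is made of two triangles, three edges and one vertex. The vertex maps to $(x_1x_2x_3)$, the edges map to the lists
\[ (x_1x_2,\, x_3), \qquad (x_1x_3,\, x_2), \qquad (x_1,\, x_2x_3), \]
and both triangles map to $(x_1,x_2,x_3)$. These five lists form a skeleton of their component of $\F$, and $\tau_K$ identifies the nerve of this skeleton with $T$ after the centers of the two triangles are glued together. This space is homotopy equivalent to $T \vee S^1$, so its second homotopy group vanishes. Thus the sphere $W(x_K)$ lifts to $X$ only after suspension.
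\end{ex}

\section{Polynomial algebras}
\label{sec:polynomial}

We can now put the pieces together.

\begin{thm}
\label{thm:main}
For any finite simple graph $\Gamma$ there are equivalences of $E_\infty$ rings
\[
\susp_+ X(M_\Gamma) \;\simeq\; \Sym\Big( \bigvee_K \susp S^{|K|-1} \Big) \;\simeq\; \susp_+ \prod_K C_\infty S^{|K|-1},
\]
where $K$ ranges over the cliques of $\Gamma$. Consequently, for any commutative ring $k$ there is an isomorphism of graded $k$-algebras
\[
\HS_*(k[M_\Gamma]) \;\cong\; H_*\Big( \prod_K C_\infty S^{|K|-1} ;\, k \Big),
\]
which preserves Dyer--Lashof operations when $k = \mathbb{F}_p$. In particular, the conjecture of Ault and Fiedorowicz, Eq.\ \ref{eq:conjecture}, holds over every commutative ring.
\end{thm}

\begin{proof}
Let $Z = \bigvee_K \susp S^{|K|-1}$, giving the summand for $K$ weight $|K|$. The maps $s_K$ of Prop.\ \ref{prop:torus} combine to give a weight-preserving map $s \maps Z \to \susp_+ X^1$. Distinct cliques give distinct elements $x_K$, so by Props.\ \ref{prop:first_layer}, \ref{prop:cliques} and \ref{prop:torus} the composite $q \circ s$ is an equivalence. Thm.\ \ref{thm:criterion} now gives the first equivalence of $E_\infty$ rings. The second follows from Eq.\ \ref{eq:snaith}, since $\Sym$ sends finite wedges to smash products and $\susp_+$ sends finite products to smash products.

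Taking homology and applying Prop.\ \ref{prop:model} gives the statement about $\HS_*$. For the complete graph on $n$ vertices we have $k[M_\Gamma] = k[x_1,\dots,x_n]$, and there are $\binom{n}{i}$ cliques of size $i$. This gives Eq.\ \ref{eq:conjecture}.
\end{proof}

The theorem also tells us where the generators live: the class $z_K \in \HS_{|K|-1}$ carried by $s_K$ has multidegree $x_K$. Since the homology of free $E_\infty$ spaces is well understood, we can read off explicit answers.

\begin{ex}[\textbf{Characteristic two}]
Write $Q_i$ for the Dyer--Lashof operation that sends degree $j$ to degree $2j+i$. By the calculation of the homology of $C_\infty S^j$ \cite{CLM}, the algebra $\HS_*(\mathbb{F}_2[M_\Gamma])$ is polynomial on the classes
\[ Q_{i_1} \cdots Q_{i_\ell}\, z_K, \qquad \ell \ge 0, \quad 0 < i_1 \le \cdots \le i_\ell, \]
where $K$ ranges over the cliques of $\Gamma$.
\end{ex}

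\begin{ex}[\textbf{First homology}]
Let $A = k[x_1,\dots,x_n]$, so that $\HS_0(A) = A$. The group $H_1(S_d;k)$ is zero for $d < 2$, and it is $k/2k$ for $d \ge 2$, compatibly with the inclusions $S_d \to S_{d+1}$. Also $H_1(C_\infty S^1;k) = k$, while $C_\infty S^j$ is simply connected for $j \ge 2$. So Thm.\ \ref{thm:main} and the K\"unneth formula give an isomorphism of $A$-modules
\[ \HS_1(A) \;\cong\; (A/2A)^{n} \oplus A^{\binom{n}{2}} . \]
\end{ex}

\begin{ex}[\textbf{The spaces are different}]
The empty list forms a component of $X(M_\Gamma)$ that is a single point. If $\Gamma$ has an edge, every component of $\prod_K C_\infty S^{|K|-1}$ has a factor $\Omega^\infty\Sigma^\infty S^1$, and hence infinite fundamental group. So the two spaces in Thm.\ \ref{thm:main} are not homotopy equivalent, even though no homology theory can tell them apart.
\end{ex}

Categories of lists can also be used to study quotients of polynomial algebras by monomials. Guided by computer calculations, Ault \cite{Ault} conjectured the following formula.

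\begin{prop}
\label{prop:truncated}
For any commutative ring $k$ and any $n \ge 2$,
\[
\HS_1(k[t]/(t^n)) \;\cong\;
\left\{ \begin{array}{cl}
(k/2k)^{n} & \textrm{if $n$ is even} \\
(k/2k)^{n-1} & \textrm{if $n$ is odd.}
\end{array} \right.
\]
\end{prop}

\begin{proof}
Take $M = (\N,+)$ as in Ex.\ \ref{ex:one_variable}. The complex in Eq.\ \ref{eq:chains} for $k[t]/(t^n)$ is the quotient of the one for $k[t]$ by the chains of lists having an entry at least $n$. The adjunction in the proof of Prop.\ \ref{prop:model} restricts to such lists. So, writing $\I_d \subseteq \F_d$ for the full subcategory they form,
\[ \HS_1(k[t]/(t^n)) \cong \bigoplus_{d \ge 0} H_1(|\F_d|, |\I_d|; k) . \]
The category $\I_d$ is empty for $d < n$. For $d \ge n$ it is connected, since every object maps to $(d)$. In either case the $d$th summand is the cokernel of
\[ \pi_* \maps H_1(|\I_d|;k) \to H_1(S_d;k) . \]
For $d < 2$ this is zero. For $d \ge 2$ it is zero if $\pi$ sends some loop in $|\I_d|$ to an odd permutation, and it is $k/2k$ otherwise. There are three cases:
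\begin{enumerate}
\item If $2 \le d \le n$, then $|\I_d|$ is empty or a point. This contributes $n-1$ copies of $k/2k$ in all.
\item If $d = n+1$, then $\I_d$ is equivalent to the category with two parallel morphisms $(n,1) \to (n+1)$. The loop they form moves one dot past $n$ others, so its sign is $(-1)^n$. This contributes one more copy exactly when $n$ is even.
\item If $d \ge n+2$, then $(d-2,1,1)$ lies in $\I_d$, and switching its last two entries is an odd loop. This contributes nothing. \qedhere
\end{enumerate}
\end{proof}

We have not determined the higher symmetric homology of these truncated algebras. It would also be interesting to know which other weighted monoids satisfy the hypothesis of Thm.\ \ref{thm:criterion}. The positive braid monoid on three strands fails because its relation changes the number of times each generator occurs. Artin monoids whose relations all have even length avoid this obstruction, so they are natural candidates to try next.

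\end{document}
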